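# A short proof that the externally definable Ramsey property is equivalent to fixed points on type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir and Sullivan proved that an ultrahomogeneous structure $M$ with countable age has the externally definable Ramsey property if and only if every subflow of every type space $S_n(M)$ has a fixed point. Krupiński, Lee and Moconja removed the countability hypothesis. We give a direct proof of the unrestricted theorem. The harder implication uses one minimal subflow, one formula and one finite subcover.

## 1. Introduction

Meir and Sullivan [MS, Theorem 5.1] proved the following analogue of the Kechris–Pestov–Todorčević correspondence [KPT]. Let $M$ be an ultrahomogeneous structure in a countable relational language.

1. If $M$ has the fixed points on type spaces property (FPT), then $M$ has the externally definable Ramsey property (EDRP).
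2. If the age of $M$ is countable, then the two properties are equivalent.

### Previous proofs

Meir and Sullivan first transfer the Ramsey property from $M$ to its age, for finitely many formulas at a time [MS, Lemmas 3.4 and 3.5, Proposition 3.6]. They then enumerate the colourings defined by a given type, and iterate the finite Ramsey witnesses to make finitely many of these colourings monochromatic at once. Finally they choose the colours coherently by Kőnig's lemma, and check that the result is a consistent type in the orbit closure. They also record Krupiński's observation that the $\aleph_0$-saturated case follows from [KLM22].

The strongest result and the simplest proof that I know of are due to Krupiński, Lee and Moconja [KLM26, Theorem 4.10]. They remove the countability hypothesis, answering [MS, Question 8.3]. They pass to a minimal subflow and translate EDRP into a Ramsey property for colourings $\operatorname{Aut}(M)\to 2^m$, by the argument of their Proposition 4.6(1). They then apply their Corollary 3.6(3) on zero-dimensional ambits. That corollary is proved by building a net of group elements, indexed by finite families of clopen sets, points and group elements, and taking a limit in the Ellis semigroup [KLM26, Proposition 3.3, Remark 3.5]. As they note, it is closely related to earlier fixed-point criteria of Nguyen Van Thé [NVT].

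### What is new

The contribution of this note is a simpler proof that EDRP implies FPT. The statement itself is not new.

Both earlier proofs construct a fixed point as a limit of approximations, so they must control arbitrarily many formulas simultaneously. We work in the opposite direction and construct a bad colouring from a type that is not fixed:

> If a type in a minimal subflow gives different colours to two copies of a tuple, then it does so inside every copy of some finite set.

This removes the need to combine colourings or to take a limit. The proof does not pass to the age or to colourings of the group, and it uses neither Kőnig's lemma nor the Ellis semigroup. Beyond the definitions, it needs only the compactness of $S_n(M)$ and Zorn's lemma.

The covering step is the classical argument, going back to Birkhoff and Gottschalk, that points of minimal flows are almost periodic (see [A, Chapter 1]). The related use of syndetic colourings as obstructions to Ramsey properties appears in Zucker [Z]. For the easier implication we follow [MS], but treat all colours at once, which makes their reduction to two colours unnecessary.

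## 2. Definitions

Throughout, $M$ is an ultrahomogeneous relational structure: every isomorphism between finite substructures extends to an element of $G=\operatorname{Aut}(M)$. There is no restriction on the size of $M$, its age or its language. The letters $a,c$ denote finite tuples of distinct elements of $M$, and $\varphi(x,y)$ denotes a formula without parameters in tuples of variables $x,y$.

**Types.** Let $S_n(M)$ be the compact space of complete types over $M$ in the variables $x=(x_1,\dots,x_n)$. The sets $\{q:\varphi(x,c)\in q\}$ form a basis of clopen sets. The group $G$ acts by homeomorphisms by moving parameters, so that

$$
\varphi(x,c)\in g^{-1}p\iff \varphi(x,gc)\in p. \tag{1}
$$

A *subflow* is a non-empty closed $G$-invariant subset. The structure $M$ has *FPT* if, for every $n\ge1$, every subflow of $S_n(M)$ contains a point fixed by $G$.

**Colourings.** A *copy* of a tuple $a$, or of a finite set $B\subseteq M$, is its image under an embedding of the induced substructure into $M$. By ultrahomogeneity, the copies of $a$ form the orbit $Ga$, and the copies of $B$ are the sets $gB$ with $g\in G$.

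Let $\chi:Ga\to\{0,\dots,k-1\}$ be a colouring. A subset of $M$ is *monochromatic* if all copies of $a$ inside it have the same colour. Call $\chi$ *Ramsey* if every finite $B\subseteq M$ has a monochromatic copy.

The colouring $\chi$ is *externally definable with $n$ parameters* if there are $N\succeq M$, $e\in N^n$ and formulas $\varphi_0,\dots,\varphi_{k-1}$ such that $\chi(c)=i$ exactly when $N\models\varphi_i(e,c)$. We may assume $n\geq 1$, by adding an unused parameter. The elements of $S_n(M)$ are precisely the types of such tuples $e$. So the condition says that, for some $p\in S_n(M)$ and some formulas $\varphi_i$,

$$
\chi(c)=i\iff\varphi_i(x,c)\in p\qquad(c\in Ga,\ i<k). \tag{2}
$$

The structure $M$ has *EDRP* if every externally definable colouring is Ramsey, for all $a$, $k$ and $n$. These are the notions of [MS, Definitions 3.2, 3.3 and 4.2].

## 3. The theorem

**Theorem.** *Let $M$ be an ultrahomogeneous relational structure. For each $n\ge1$, the following are equivalent.*

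- **(a)** *Every colouring that is externally definable with $n$ parameters is Ramsey.*
- **(b)** *Every $2$-colouring that is externally definable with $n$ parameters is Ramsey.*
- **(c)** *Every subflow of $S_n(M)$ has a fixed point.*

*In particular, $M$ has EDRP if and only if it has FPT.*

**Proof.** The implication (a)⇒(b) is trivial.

**(b)⇒(c).** By compactness, the intersection of a chain of subflows is a subflow. So by Zorn's lemma any given subflow contains a minimal subflow $X$. We show that every $p\in X$ is fixed.

Suppose that $h^{-1}p\ne p$ for some $h\in G$. Choose a formula $\varphi(x,a)$ on which these two types differ, listing its parameters without repetition, and put $a'=ha$. By (1), $p$ belongs to the open set

$$
U=\{q\in S_n(M): q\text{ contains exactly one of }\varphi(x,a),\ \varphi(x,a')\}.
$$

The set $X\setminus\bigcup_{g\in G}gU$ is closed and invariant and omits $p$, so it is empty by minimality. By compactness,

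$$
X\subseteq\bigcup_{f\in F}fU\quad\text{for some finite }F\subseteq G.
$$

Let $B$ be the finite set of all entries of the tuples $fa$ and $fa'$, for $f\in F$.

Colour each $c\in Ga$ according to whether $\varphi(x,c)\in p$. This $2$-colouring has the form (2), so by (b) some copy $gB$ is monochromatic. But $g^{-1}p\in X$, so $(gf)^{-1}p\in U$ for some $f\in F$. By (1), $p$ contains exactly one of $\varphi(x,gfa)$ and $\varphi(x,gfa')$. Thus $gfa$ and $gfa'$ are copies of $a$ inside $gB$ with different colours, a contradiction.

**(c)⇒(a).** Let $\chi$ be given by (2), and let $B\subseteq M$ be finite. Let $C$ be the finite set of copies of $a$ inside $B$, and put

$$
V=\{q\in S_n(M):\ \varphi_i(x,c)\in q\Leftrightarrow\varphi_i(x,c')\in q\ \text{ for all }i<k\text{ and }c,c'\in C\}.
$$

This set is open, being a finite intersection of clopen sets. By (1) it contains every fixed point, since $C$ lies in a single orbit. So by (c) it meets the subflow $\overline{Gp}$, and hence it contains $g^{-1}p$ for some $g\in G$. By (1) and (2), $\chi$ is constant on $gC$, which is the set of copies of $a$ inside $gB$. So $gB$ is monochromatic. ∎

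This proves both parts of [MS, Theorem 5.1], without the countability hypotheses.

## 4. A by-product

The proof of (b)⇒(c) applies the Ramsey hypothesis to just one formula, and any formula distinguishing $p$ from $h^{-1}p$ will do. It therefore also gives the test that Meir and Sullivan use to verify EDRP in their examples. Their proof of the test goes through the transfer to the age, an induction on the number of colours and an induction on Boolean complexity.

**Corollary** ([MS, Proposition 3.13]). *Let $M$ be an ultrahomogeneous relational structure whose theory eliminates quantifiers and whose relations have arity at most $t$, where $t\ge2$. Suppose that, whenever $|a|<t$, every $2$-colouring of $Ga$ externally defined by an atomic formula and its negation is Ramsey. Then $M$ has FPT and EDRP.*

**Proof.** Follow the proof of (b)⇒(c). By quantifier elimination, the distinct types $p$ and $h^{-1}p$ differ on an atomic formula $\varphi(x,a)$, where $a$ lists only the parameters that occur in it. Some variable of $x$ also occurs in it, because all types over $M$ contain the same sentences. Hence $|a|<t$, and the hypothesis covers the only colouring used in that proof. So $M$ has FPT, and it has EDRP by the Theorem. ∎
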